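\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\eps{\epsilon}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\begin{document}

\title{Noise-enabled embedding of attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noise has been observed to improve the partial reconstruction of a chaotic attractor from the spikes of a FitzHugh-Nagumo neuron. We prove that it makes the reconstruction complete. At any positive noise level, and for almost every measurement function, finitely many delayed values of the firing rate embed the attractor, even if the input is subthreshold. The embedding can be read from many spike trains at any input speed, or from a single train when the input is slow. In both limits the prediction error of the spike counts tends to zero.
\end{abstract}
\maketitle

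Delay coordinates recover a state space from one measured signal \cite{takens}. In the form due to Sauer, Yorke and Casdagli \cite{syc}, the embedding theorem says that $m>2d$ delays are one-to-one on an attractor of box-counting dimension $d$, for almost every measurement function. Embedding theorems are also known for the intervals between firings of an ideal, noise-free integrate-and-fire unit \cite{if}.

More realistic neurons lose information. Reconstruction from a leaky integrator can be incomplete \cite{gedeon}. The two-variable FitzHugh-Nagumo equation (FHN2) responds mainly to input peaks above a threshold \cite{rl,cs}, and a subthreshold input leaves no trace in its spikes. Castro and Sauer \cite{cs} found numerically that noise helps: the prediction error of the interburst intervals passes through a minimum as the noise grows. They regarded this reconstruction as partial, and to obtain a complete one they gave the neuron a third variable. Their effect is related to aperiodic stochastic resonance \cite{collins}, which has been explained by the smoothing of the firing rate curve by noise \cite{chialvo}.

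Here we prove an embedding theorem for FHN2 itself, with any positive amount of noise. We know of no earlier theorem of this kind for a noisy spiking neuron. The closest results treat finite linear filters \cite{syc}, recursive linear filters \cite{gho}, nonlinear filters that are themselves chosen generically \cite{hart}, and stochastic systems whose reconstruction map depends on the realization of the noise \cite{stark}. Our filter is fixed and nonlinear, its memory is infinite, and its noise is unobserved. Only the measurement function may be perturbed.

The proof rests on a singularity. The spike-triggered average of an integrate-and-fire neuron driven by white noise is known to be singular just before the spike \cite{sta}. We show that for FHN2, under any bounded smooth input, the response kernel of the firing rate fails to be square integrable at lag zero and nowhere else. Each value of the rate therefore singles out one point of the attractor, and the memory of the neuron cannot cancel that point's contribution.

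The neuron is the one used in \cite{cs},
\begin{equation}
\eps\,dv=(f(v)-w+S(t))\,dt+\sqrt{2D}\,dW,\qquad dw=(v-w-b)\,dt, \label{fhn}
\end{equation}
with $f(v)=-v(v-\frac12)(v-1)$. The parameters $\eps>0$, $D>0$ and $b$ are arbitrary. A path with white noise recrosses a level infinitely often, so we detect spikes with two levels $\theta_-<\theta_+$. An armed detector ($\iota=1$) records a spike when $v$ reaches $\theta_+$. It is then disarmed ($\iota=-1$) until $v$ reaches $\theta_-$. The state $Z=(v,w,\iota)$ is a Markov process.

The neuron is \emph{released} if it starts from a fixed state at a fixed time. It is \emph{free-running} if the starting time is sent to $-\infty$. The firing rate $r(t)$ is the density of the mean number of spikes, in the version given by (\ref{rate}) below. We write $R(c)$ for the free-running rate under the constant input $c$.

Let $\phi_t$ be the flow of a $C^1$ vector field on $\R^n$, and let $A$ be a compact invariant set of upper box-counting dimension $d$. The input is
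\[
S(t)=h(\phi_{\tau t}x),\qquad x\in A,
\]
where $\tau>0$ sets the speed. The measurement function $h$ lies in $C^1(U)$, with $U$ a closed ball containing $A$; the proofs are the same for $C^k(U)$. ``Almost every $h$'' is meant in the sense of prevalence \cite{hsy}.

Fix a delay $\Delta>0$ and an integer $m$, and put $T=\phi_{-\Delta}$. Throughout we assume a condition on periodic points of the kind used in \cite{syc}:
\begin{quote}
(P) $A$ contains at most one equilibrium, and no other point of $A$ is fixed by $T^2$. The points of $A$ with $T$-period at most $m$ lie on finitely many orbits of the flow.
\end{quote}
Only the restriction on equilibria matters when $\Delta$ is small, because the periods of closed orbits in $A$ are bounded below \cite{yorke}.

A filter with infinite memory can raise the dimension of an attractor \cite{badii}. To allow for this, let $d_\gamma$ be the upper box-counting dimension of $A$ in the metric
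\[
{\rm dist}_\gamma(x,y)=\sup_{s\le0}e^{\gamma s}|\phi_sx-\phi_sy|.
\]
Choose $\lambda>0$ with $|\phi_{-t}x-\phi_{-t}y|\le Ce^{\lambda t}|x-y|$ for $x,y\in A$ and $t\ge0$. Since $A$ is bounded, ${\rm dist}_\gamma(x,y)\le C|x-y|^{\min(1,\gamma/\lambda)}$. Thus
\[
d\le d_\gamma\le d\max(1,\lambda/\gamma).
\]

\begin{theorem}
Let $D>0$. With $\tau=1$, define
\[
\Phi_h(x)=\big(r(0),r(-\Delta),\dots,r(-(m-1)\Delta)\big).
\]

(a) Suppose that the neuron is released before time $-(m-1)\Delta$ and that $m>2d$. Then $\Phi_h$ is a topological embedding of $A$ for almost every $h$.

(b) Suppose that the neuron is free-running. For each $M$ there is $\gamma>0$, depending only on $M$ and the neuron, with the following property. If $m>2d_\gamma$, then $\Phi_h$ is a topological embedding of $A$ for almost every $h$ with $\max_A|h|<M$.

(c) If $m>2d$, then $\Phi^0_h(x)=\big(R(h(T^jx))\big)_{j=0}^{m-1}$ is a topological embedding of $A$ for almost every $h$.
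\end{theorem}

Setting $\tau=1$ is no restriction, since the speed can be absorbed into the vector field. Parts (a) and (b) thus hold for inputs of any speed and amplitude. In (b) the delay plot of the rate is a copy of $A$ whose motion is conjugate to the flow, and $m>2d$ suffices when $\lambda\le\gamma$.

We next pass from rates to recorded spikes. Let $N$ neurons receive the same input and independent noises. Let $Y_j$ be their total number of spikes in the window of length $\ell$ ending at time $j\Delta/\tau$, divided by $N\ell$. Put $Y=(Y_0,Y_{-1},\dots,Y_{-(m-1)})$. Suppose that $x$ is drawn from an invariant probability measure $\mu$ on $A$ which is not a point mass. The normalized error of the best $k$-step predictor is
\[
{\rm NPE}=\inf_p\left[\frac{\E\,(Y_k-p(Y))^2}{{\rm Var}\,Y_k}\right]^{1/2}.
\]

\begin{theorem}
Fix $D>0$ and $h$. The following bounds hold uniformly in $x\in A$.

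(a) For $N$ free-running neurons with $\tau=1$ and $\ell=N^{-1/4}$, we have $\E|Y-\Phi_h(x)|^2\le CN^{-1/2}$.

(b) For one neuron, free-running or released at time $-m\Delta/\tau$, with $\tau$ small and $\ell=\tau^{-2/3}$, we have $\E|Y-\Phi_h^0(x)|^2\le C\tau^{2/3}$.

Suppose that the limiting map is one-to-one, as in Theorem 1. Then as $N\to\infty$ in (a), or $\tau\to0$ in (b), we have ${\rm NPE}\to0$ for every $k\ge1$. Moreover, there is a continuous $\Psi$ with $\sup_x\E|\Psi(Y)-x|^2\to0$.
\end{theorem}

The last theorem is the resonance. Let $S_0$ be a bias at which the noise-free neuron has a linearly stable rest state with $v<\theta_+$. Release one armed neuron from that state at time $-m\Delta/\tau$, and record its spikes until time $0$. Let ${\cal E}_\tau(D)$ be the least root mean square error with which $x$ can be estimated from the record, divided by the standard deviation of $x$ under $\mu$.

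\begin{theorem}
Let $m>2d$. There is $\delta_0>0$ such that, whenever $\max_A|h-S_0|<\delta_0$,
\[
{\cal E}_\tau(0)=\lim_{D\to0}{\cal E}_\tau(D)=\lim_{D\to\infty}{\cal E}_\tau(D)=1\qquad\mbox{for every }\tau>0.
\]
For each $D>0$ and almost every such $h$, $\lim_{\tau\to0}{\cal E}_\tau(D)=0$.
\end{theorem}

We begin the proofs by comparing the neuron with Brownian motion. Inputs are now arbitrary $C^1$ functions with $|S|\le M$, and constants $C$ do not depend on the input. Put
\[
\sigma=\sqrt{2D}/\eps,\qquad c_0=\eps/2D,\qquad u=f(v)-w+S.
\]
Let $Q$ be the law under which $dv=\sigma\,dW$ and $w$ obeys its equation in (\ref{fhn}). Solutions of (\ref{fhn}) do not explode, by Lemma 1(a) below. Girsanov's theorem gives their density with respect to $Q$ on $[s,t]$ as $L=\exp(c_0\int u\,dv-\frac1{4D}\int u^2)$. With $F'=f$, It\^o's formula gives
\begin{equation}
\log L=c_0\big[F(v)-wv\big]_s^t+c_0\!\int\!\Big(v(v-w-b)-\frac{\sigma^2}2f'(v)\Big)-\frac1{4D}\!\int\! u^2+c_0\!\int\! S\,dv. \label{logL}
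\end{equation}
The last integral is defined pathwise by integration by parts. Replacing $S$ by $S+g$ multiplies $L$ by
\begin{equation}
\exp\Big(I(g)-\frac{\|g\|_2^2}{4D}\Big),\qquad I(g)=c_0\int g\,dv-\frac1{2D}\int gu. \label{ratio}
\end{equation}
Under the law of (\ref{fhn}), $I(g)=(2D)^{-1/2}\int g\,dW$.

Let $P_{s,t}$ be the transition operator of $Z$, and let
\[
V=\exp(c_0v^4/3+\kappa w^2),
\]
where $\kappa$ is a large constant independent of $M$. We use the norm $\|\psi\|=\sup|\psi|/V$ for functions, the norm $\|\pi\|=\int V\,d|\pi|$ for signed measures, and the associated operator norm.

\begin{lemma}
There are $K,\gamma>0$ with the following properties.

(a) $P_{s,t}V^a\le e^{-(t-s)}V^a+K$ for $a=1$ and $a=5/4$.

(b) $\|\pi P_{s,t}\|\le Ce^{-2\gamma(t-s)}\|\pi\|$ if $\pi$ has total mass zero.

(c) Let $t-s\le1$, and let $S$ and $S+g$ be inputs. The operator $\dot P[g]\psi=\E[\psi(Z_t)I(g)]$ annihilates constants, and
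\[
\|\dot P[g]\|\le C\|g\|_2,\qquad \|P^{S+g}_{s,t}-P^S_{s,t}-\dot P[g]\|\le C\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $B=ac_0/3$. The generator ${\cal L}$ satisfies
\[
{\cal L}V^a/V^a=4Bv^3u/\eps+\sigma^2(8B^2v^6+6Bv^2)+2a\kappa w(v-w-b).
\]
The coefficient of $v^6$ is $-(4B/\eps)(1-2a/3)<0$. For large $\kappa$, the term in $v^3w$ is absorbed by half of the $v^6$ term and half of $-2a\kappa w^2$. The right side then tends to $-\infty$ as $|(v,w)|\to\infty$. Hence ${\cal L}V^a\le-V^a+K$, which gives (a).

For (b), fix a small box in $\{v<\theta_-\}$, where necessarily $\iota=1$. Under $Q$, the value of $(v,w)$ after one time unit is a nondegenerate Gaussian vector. The transition density of (\ref{fhn}) is this Gaussian density times $\E_Q[L\,|\,{\rm endpoint}]$, and the latter factor is at least $\exp\E_Q[\log L\,|\,{\rm endpoint}]$. For starting points in a bounded set and endpoints in the box, the exponent is bounded below uniformly in $S$. Indeed, the last term of (\ref{logL}) is jointly Gaussian with the endpoint and has bounded variance. The other terms are bounded by polynomials in a Gaussian path, or by their integrals. So on each sublevel set of $V$, all unit-time kernels dominate one fixed multiple of the uniform law on the box.

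We now use Theorem 1.3 of Hairer and Mattingly \cite{hm}. It applies to a kernel with $PV\le e^{-1}V+K$ which dominates a multiple of a probability measure on $\{V\le K'\}$, for some $K'>2K/(1-e^{-1})$. Such a kernel strictly contracts measures of mass zero in a norm $\int(1+\beta V)\,d|\pi|$. Both $\beta>0$ and the contraction factor depend only on $K$, $K'$ and that multiple. Composing unit-time kernels, and using (a) for the remaining time, gives (b).

Part (c) follows by expanding (\ref{ratio}) and applying H\"older's inequality with exponents $5/4$ and $5$. Here (a) controls $\psi(Z_t)$, and $I(g)$ is a centered Gaussian variable of variance $\|g\|_2^2/2D$.
\end{proof}

By (a) and (b), the law of $Z_t$ converges in norm as the starting time tends to $-\infty$. This defines the free-running neuron. For either kind of neuron we denote the law of $Z_t$ by $\pi_t$. The moments $\pi_t(V^{5/4})$ are bounded.

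To obtain the rate we adapt the Bessel bridge formula for first passage densities \cite{bridge}. Start from a state $z$ at time $-\eta$. Under $Q$, the process $\sigma^{-1}\int\iota\,dv$ is a Brownian motion, and it determines the path of $Z$. The $i$th spike occurs when this motion first reaches
\[
y_i=y_1+2(i-1)(\theta_+-\theta_-)/\sigma .
\]
Here $\sigma y_1=\theta_+-v$ if $z$ is armed, and $\sigma y_1=v+\theta_+-2\theta_-$ otherwise.

The passage time to level $y$ has density $\omega(y,\eta)=y(2\pi\eta^3)^{-1/2}e^{-y^2/2\eta}$ at elapsed time $\eta$. Given passage at time $0$, the remaining distance $X$ is a three-dimensional Bessel bridge from $y$ to $0$ \cite{bridge}. That is, on $[-\eta,0]$,
\begin{equation}
X(s)=\Big|\frac{y|s|}{\eta}e_1+\beta(s)\Big|,\qquad dX=d\widetilde W+\Big(\frac1X-\frac X{|s|}\Big)ds, \label{bes}
\end{equation}
where $\beta$ is a standard Brownian bridge in $\R^3$ and $\widetilde W$ is a Brownian motion. Call this law $Q^y$, and define the positive measure
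\[
\Pi_z=\sum_{i\ge1}\omega(y_i,\eta)\,L\,Q^{y_i}.
\]

Let $\rho_{-\eta,0}(z)>0$ be the mass of $\Pi_z$, and define $\rho_{s,t}$ by translation. Girsanov's theorem, applied at each spike time, shows that $t\mapsto\rho_{s,t}(z)$ is a density for the mean number of spikes after a start from $z$ at time $s$. Up to an intermediate time $s'$, the bridge has density $\omega(X(s'),t-s')/\omega(y,t-s)$ with respect to Brownian motion killed at passage. After $s'$ it is again a bridge. Since $L$ is multiplicative, it follows that $\rho_{s,t}=P_{s,s'}\rho_{s',t}$. Therefore
\begin{equation}
r(t)=\pi_{t-\eta}(\rho_{t-\eta,t}) \label{rate}
\end{equation}
does not depend on $\eta$, and is a density for the mean number of spikes. For a released neuron we take $\eta$ smaller than the time since release.

\begin{lemma}
Let $0<\delta\le\eta\le1$ and $\alpha\ge0$. If $g\in C^1[-\eta,0]$ satisfies $|g|\le1$ and vanishes outside $[-\delta,0]$, then
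\[
\Pi_z\big[\exp(\alpha\delta^{-1/2}|I(g)|)\big]\le CV(z),
\]
where $C$ may depend on $\alpha$ and $\eta$ but not on $\delta$ or $g$.
\end{lemma}

\begin{proof}
We first bound $L$ on paths from $z=(v_0,w_0,\iota_0)$ that end at $v=\theta_+$. Along such a path, $|w|\le|w_0|+|b|+\int|v|$. Also $-F(v_0)\le v_0^4/4+C(1+|v_0|^3)$ and $u^2\ge f(v)^2/2-2w^2-2M^2$. Set aside the last term of (\ref{logL}) and half of the $u^2$ term. What remains is at most
\[
\frac{c_0v_0^4}4+C(1+|v_0|^3)+C_1w_0^2+\int\Big(Cv^2-\frac{f(v)^2}{16D}\Big),
\]
where $C_1$ is independent of $\eta$ and $M$. The integrand is bounded above. Taking $\kappa\ge C_1$ gives
\begin{equation}
L\le CV(z)\exp\Big(c_0\int S\,dv-\frac{\|u\|_2^2}{8D}\Big). \label{Lbound}
\end{equation}

Next put $J=\int_{-\delta}^0X/|s|\,ds$, and let $\xi$ be the increment of $\widetilde W$ over $[-\delta,0]$. Integrating (\ref{bes}) gives $\int_{-\delta}^0ds/X\le J+|\xi|$. Since $dv=-\sigma\iota\,dX$,
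\[
\sigma^{-1}\Big|\int g\,dv\Big|\le\Big|\int g\iota\,d\widetilde W\Big|+|\xi|+2J,\qquad J\le\frac{y\delta}\eta+\int_{-\delta}^0\frac{|\beta(s)|}{|s|}\,ds .
\]
Both martingale terms have quadratic variation at most $\delta$. The vector $\beta(s)/\sqrt{|s|}$ is Gaussian with covariance at most the identity. Jensen's inequality, with weight $|s|^{-1/2}/(2\sqrt\delta)$, bounds the exponential moments of $\delta^{-1/2}$ times the last integral. Thus, for every $\alpha'$,
\[
Q^y\Big[\exp\Big(\alpha'\delta^{-1/2}\Big|\int g\,dv\Big|\Big)\Big]\le Ce^{Cy}.
\]
The same estimate with $\delta=\eta$ applies to $\int S\,dv$. The remaining part of $I(g)$ satisfies $\delta^{-1/2}|\int gu|\le\|u\|_2$, and is absorbed by the quadratic term in (\ref{Lbound}). By the Cauchy-Schwarz inequality, the quantity in the lemma is at most $CV(z)\sum_i\omega(y_i,\eta)e^{Cy_i}$. This sum is bounded uniformly in $y_1>0$.
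\end{proof}

Write $\rho=\rho_{-\eta,0}$ and $\dot\rho[g](z)=\Pi_z[I(g)]$. Lemma 2 with $\delta=\eta$, together with (\ref{ratio}), gives
\begin{equation}
\|\rho\|\le C,\qquad\|\dot\rho[g]\|\le C\|g\|_\infty,\qquad\|\rho^{S+g}-\rho^S-\dot\rho[g]\|\le C\|g\|_\infty^2. \label{rho}
\end{equation}
We can now describe how the rate at time $0$, written $r[S]$, depends on the input.

\begin{lemma}
For a released or free-running neuron, the following hold.

(a) $|r[S+g]-r[S]|\le C\sup_{s\le0}e^{\gamma s}|g(s)|$.

(b) There is a finite signed measure $\nu_S$ on $(-\infty,0]$ such that
\[
|r[S+g]-r[S]-\nu_S(g)|\le C\|g\|_\infty^2 .
\]

(c) For each $\eta>0$, the measure $\nu_S$ has a density on $(-\infty,-\eta)$ whose $L^2$ norms over consecutive unit intervals are summable.

(d) There is no interval $[-\delta,0]$ on which $\nu_S$ has an $L^2$ density.
\end{lemma}

\begin{proof}
We use a telescoping sum, as is usual in linear response theory \cite{hmaj}. Put $s_k=-\eta-k$ for $k\ge0$, ending the sequence at the release time if there is one. Let $P_k=P_{s_{k+1},s_k}$, and mark with a tilde the objects belonging to $S+g$. Then
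\[
\tilde\pi_{-\eta}-\pi_{-\eta}=\sum_k\tilde\pi_{s_{k+1}}(\tilde P_k-P_k)P_{s_k,-\eta}.
\]
In the free-running case the remainder of the sum tends to zero by Lemma 1(b). Each measure $\tilde\pi_{s_{k+1}}(\tilde P_k-P_k)$ has mass zero. So the $k$th term has norm at most $Ce^{-2\gamma k}\|g\|_{L^2[s_{k+1},s_k]}$. The same argument gives $\|\tilde\pi_s-\pi_s\|\le C\|g\|_\infty$ for all $s$.

Now use
\[
r[S+g]-r[S]=\tilde\pi_{-\eta}(\tilde\rho-\rho)+(\tilde\pi_{-\eta}-\pi_{-\eta})(\rho).
\]
Together with (\ref{rho}), this proves (a). Replace each difference by its linear part, and each $\tilde\pi$ by $\pi$. The errors in the $k$th term again involve measures of mass zero, so the total error is $O(\|g\|_\infty^2)$. The result is
\[
\nu_S(g)=\pi_{-\eta}(\dot\rho[g])+\sum_k\pi_{s_{k+1}}\dot P_k[g]P_{s_k,-\eta}\,\rho .
\]
The first term is bounded in the supremum norm on $[-\eta,0]$, and so is a finite measure there. The $k$th term of the sum is a functional on $L^2[s_{k+1},s_k]$ of norm at most $Ce^{-2\gamma k}$. This proves (b). It also proves (c), because the derivative $\nu_S$ is unique and $\eta$ can be taken arbitrarily small.

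For (d), fix $\eta$ and let $g_\delta(s)=(1+s/\delta)_+^2$ for $\delta<\eta$. Put $\Pi=\int\Pi_z\,\pi_{-\eta}(dz)$ and $U_\delta=\delta^{-1/2}I(g_\delta)$. If $\nu_S$ had an $L^2$ density near $0$, the Cauchy-Schwarz inequality would give
\[
\Pi[U_\delta]=\delta^{-1/2}\nu_S(g_\delta)\to0\qquad(\delta\to0).
\]
Integration by parts gives $\int g_\delta\,dv=\int g_\delta'(\theta_+-v)\,ds$. On each path $\theta_+-v=\sigma X$ near time $0$, and $\int g_\delta u=O(\delta)$. Since $g_\delta'\ge0$ and $X\ge|\beta_2|$, we have on each path
\[
U_\delta\ge c_0\sigma|\zeta_\delta|-o(1),\qquad\zeta_\delta=\delta^{-1/2}\int g_\delta'\beta_2\,ds .
\]
By Lemma 2 the $U_\delta$ are uniformly integrable under $\Pi$, so their negative parts tend to zero in $L^1(\Pi)$. Then $\Pi[U_\delta]\to0$ forces $U_\delta\to0$ in $L^1(\Pi)$, and hence $\zeta_\delta\to0$ in $\Pi$-measure.

Because $L>0$, the same convergence holds for the finite nonzero measure obtained by deleting $L$ from $\Pi$. But under every $Q^y$, the variable $\zeta_\delta$ is centered Gaussian with variance $\frac15-\frac{\delta}{9\eta}$. This is a contradiction.
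\end{proof}

For slow inputs we need two further facts.

\begin{lemma}
(a) The number ${\cal N}$ of spikes of one neuron in a window of length $\ell$ satisfies ${\rm Var}\,{\cal N}\le C(1+\ell)$.

(b) The function $R$ is positive, real analytic and not constant.
\end{lemma}

\begin{proof}
Let $\chi(v)=(v-\theta_-)_+^3/(\theta_+-\theta_-)^3$ and $\psi=\chi(v)1_{\{\iota=1\}}$. The function $\psi$ lies in $[0,1]$. It drops by $1$ at each spike and is continuous at each rearming. It\^o's formula on the window $[s,t]$ gives
\begin{equation}
{\cal N}=\psi(Z_s)-\psi(Z_t)+\int_s^tH\,dt'+\sigma\int_s^t1_{\{\iota=1\}}\chi'\,dW, \label{count}
\end{equation}
where $H=1_{\{\iota=1\}}(\chi'u/\eps+\sigma^2\chi''/2)$. The stochastic integrand is bounded, and $|H|\le C(1+|w|)$. Lemma 1(b) and the bound on $\pi_t(V^{5/4})$ give $|{\rm Cov}(H_t,H_{t'})|\le Ce^{-2\gamma|t-t'|}$. This proves (a).

For constant input $c$, formula (\ref{ratio}) and the moment bounds above show that $P_{0,1}$ and $\rho$ extend holomorphically in $c$, in their respective norms. By Lemma 1(b), $1$ is a simple isolated eigenvalue of $P_{0,1}$. Its spectral projection is $\psi\mapsto\pi(\psi)1$, where $\pi$ is the stationary law, and this projection depends analytically on $c$ \cite{kato}. Hence $R=\pi(\rho)$ is analytic and positive.

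It remains to show that $R(c)\to0$ as $c\to-\infty$. In this paragraph constants are independent of $c\le-1$. Stationarity of $\E(\eps v^2+w^2)$ gives $\E v^4\le C+2|c|\,\E|v|$, so $\E v^4\le C|c|^{4/3}$. Stationarity of $\E w^2$ then gives $\E w^2\le\E(v-b)^2\le C|c|^{2/3}$. On the support of $H$ we have $\theta_-\le v<\theta_+$, and therefore
\[
H\le\frac{\chi'}\eps\Big(C+|w|-\frac{|c|}2\Big)+\Big(\frac{\sigma^2\chi''}2-\frac{|c|\chi'}{2\eps}\Big)\le\frac{C(1+w^2)}{|c|}.
\]
The last step uses $(a-a')_+\le a^2/4a'$ for $a'>0$ in the first term, and maximizes a quadratic in $v-\theta_-$ in the second. By (\ref{count}), $R(c)=\E H\le C|c|^{-1/3}$.
\end{proof}

The geometric step is a local, nonlinear version of the dimension count in \cite{syc}. Recall from \cite{hsy} that a Borel subset of $C^1(U)$ is \emph{shy} if, for some finite-dimensional subspace, it meets every parallel plane in a Lebesgue null set. Subsets and countable unions of shy sets are also shy, and a property holds for almost every $h$ if it fails only on a shy set.

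\begin{lemma}
Let $\Omega\subset C^1(U)$ be open, and let $\Lambda$ be a compact metric space of upper box-counting dimension less than $q$. Let $G:\Omega\times\Lambda\to\R^q$ be continuous, and Lipschitz in $\xi\in\Lambda$ locally uniformly in $h$. Suppose that $G$ is differentiable in $h$, and that $D_hG(h,\xi)g$ is continuous in $(h,\xi)$ for each $g$. Then for almost every $h\in\Omega$ there is no $\xi$ at which $G(h,\xi)=0$ and $D_hG(h,\xi)$ is onto.
\end{lemma}

\begin{proof}
Suppose that $D_hG(h_0,\xi_0)$ is onto. Choose $g_1,\dots,g_q$ whose images are independent. On a product $B_0\times\Lambda_0$ of small closed balls about $(h_0,\xi_0)$, the Jacobian in these directions stays close to one invertible matrix. So if $(h+\sum a_ig_i,\xi)$ and $(h+\sum a_i'g_i,\xi')$ are zeros of $G$ in this product, then $|a-a'|\le C\,{\rm dist}(\xi,\xi')$.

For each $h$, the vectors $a$ that occur thus form a Lipschitz image of a subset of $\Lambda$, which is null in $\R^q$. The set of $h\in B_0$ having a zero in $\Lambda_0$ is closed, and is therefore shy. By separability, countably many such products cover all points where $D_hG$ is onto.
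\end{proof}

\begin{proof}[Proof of Theorem 1]
Give $A$ the Euclidean metric in cases (a) and (c), and the metric ${\rm dist}_\gamma$ in case (b), with $\gamma$ from Lemma 1. Let $d_*$ be the corresponding dimension, so that $m>2d_*$. In either metric $T$ is Lipschitz, and a closed orbit has dimension one. In cases (a) and (c) it suffices to work with $\max_A|h|<M$ for each integer $M$.

Put $G(h,x,y)=\Phi_h(x)-\Phi_h(y)$, with $\Phi_h^0$ in case (c). Lemma 3(a), or Lemma 4(b), shows that $G$ is continuous and Lipschitz in $(x,y)$. By Lemma 3(b), $D_hG(h,x,y)g$ is a locally uniform limit of difference quotients, and so is continuous. In case (c) this is immediate. As $A$ is compact, we need only exclude zeros of $G$ with $x\ne y$.

\emph{Step 1: a forest.} For $x\ne y$, consider the differences of point masses $\delta_{T^jx}-\delta_{T^jy}$, $j\ge0$. Let $q$ be the smaller of $m$ and the dimension of their span. These vectors are successive images of the first under a linear map, so the first $q$ of them are independent. Equivalently, the edges $\{T^jx,T^jy\}$, $0\le j<q$, form a forest.

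\emph{Step 2: independence in cases (a) and (b).} We claim that the first $q$ components of $G$ have independent derivatives in $h$, at every $h$. The derivative of the $j$th component of $\Phi_h(x)$ is a finite measure on $A$. It is the image, under $s\mapsto\phi_s(T^jx)$, of a measure $\nu$ with the properties in Lemma 3. We say that it is \emph{based at} $T^jx$.

Suppose that a nontrivial combination of the $q$ derivatives vanishes on $C^1(U)$, and hence as a measure. The edges with nonzero coefficients form a forest, which has at least two leaves. By (P), some leaf $a$ is not an equilibrium. Exactly one measure in the combination is based at $a$.

Choose $\delta$ so small that $s\mapsto\phi_sa$ is one-to-one on $[-\delta,\delta]$ and its image $\Gamma$ contains no other vertex. Restrict each measure to $\Gamma$ and pull it back to $[-\delta,\delta]$. For a measure based at $a'$, the result is a sum of translated pieces of its $\nu$, one for each passage of the past orbit of $a'$ through $\Gamma$. There is at most one passage if that orbit is not closed. Otherwise the passages are spaced by its period.

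If $a'\ne a$, all passages occur at times bounded away from $0$, so the pullback has an $L^2$ density by Lemma 3(c). If $a'=a$, the same is true of every piece except the one on $[-\delta,0]$. Since the combination vanishes, that piece must also have an $L^2$ density. This contradicts Lemma 3(d) and proves the claim.

\emph{Step 3: independence in case (c).} Choose a root in each tree of the forest, and assign to each edge its endpoint $a$ farther from the root. If $R'(h(a))\ne0$, keep the equation $G_j=0$ of that edge. Otherwise replace it by the equation $h(a)=c$, where $c$ is the critical point of $R$ in question. With respect to the values of $h$ at the assigned vertices, these $q$ equations have a triangular Jacobian with nonzero diagonal. By Lemma 4(b), $R$ has countably many critical points. So every zero of $G$ with $x\ne y$ solves one of countably many systems of $q$ equations, with surjective derivative there.

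\emph{Step 4: counting dimensions.} By Lemma 5, it now suffices to place each pair $x\ne y$ in one of countably many compact sets $\Lambda$, of dimension less than the pair's value of $q$. If $q=m$, take $\Lambda=A\times A$.

If $q<m$, the span in Step 1 is finite-dimensional, so $x$ and $y$ are $T$-periodic. Call their periods $p$ and $p'$. Let $E$ be the set of points of $T$-period at most $m$. By (P), it is compact and has dimension at most one.

If $x$ and $y$ lie on different $T$-orbits, then $q\ge\max(p,p')$. Thus both points lie in $E$, and $q\ge3$ by (P). Take $\Lambda=E\times E$.

If $y=T^kx$, then $q=p-\gcd(k,p)\ge p/2$. When $p\le m$, we have $x\in E$ and $p\ge3$, so $q>1$; take the graph of $T^k$ over $E$. When $p>m$, we have $q>m/2>d_*$; take the graph of $T^k$ over $A$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Lemma 4(a) gives ${\rm Var}\,Y_j\le C(1+\ell)/(N\ell^2)$ for fixed $x$. The input has Lipschitz constant at most $C\tau$.

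In case (a), Lemma 3(a), applied to a time shift of the input, shows that $r(t)$ is Lipschitz. The bias of $Y_j$ is therefore at most $C\ell$. In case (b), compare the input with the constant $S(j\Delta/\tau)$. Lemma 3(a) bounds the bias by $C\tau(1+\ell)$. For a released neuron, Lemma 1(b) adds a term that is exponentially small in $1/\tau$. The stated choices of $\ell$ give both bounds, and they hold equally for $Y_k$ with $k\ge1$.

If the limiting map is one-to-one, the Tietze theorem extends its inverse to a bounded continuous map $\Psi$ on $\R^m$. Then $\Psi(Y)\to x$ in mean square, uniformly in $x$. The limit of $Y_k$ is a continuous function of $x$, and hence of the limit of $Y$. Extending this function in the same way gives a predictor whose mean square error tends to zero.

Finally, ${\rm Var}\,Y_k$ has a positive limit. Otherwise the invariance of $\mu$ would make every coordinate of the limiting map constant $\mu$-almost everywhere, and $\mu$ would be a point mass.
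\end{proof}

\begin{proof}[Proof of Theorem 3]
A quadratic Lyapunov function for the linearization at rest gives a small ellipse inside $\{v<\theta_+\}$. For small $\delta_0$, it is forward invariant for the noise-free equation under every input with $|S-S_0|<\delta_0$. So the record is empty when $D=0$.

By Gronwall's inequality on the finite recording interval, the record is empty with probability tending to one as $D\to0$, uniformly in $x$. For large $D$, compare with the constant input $S_0$. By (\ref{ratio}), the relative entropy of the two records is at most $\delta_0^2m\Delta/(4D\tau)$.

In both limits, then, the law of the record approaches a law independent of $x$, in total variation and uniformly in $x$. An estimator may be assumed to take values in the bounded convex hull of $A$. Its mean square error is therefore at least the variance of $x$, less a term tending to zero. The constant estimator $\E x$ gives ${\cal E}_\tau\le1$, which proves the first assertion. The second follows from Theorems 1(c) and 2(b).
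\end{proof}

The information that FHN2 discards as a threshold detector is thus restored by noise, with no change in the equations. For a weak, slow input, a single neuron transmits nothing in the limits of small and large noise, and nearly the whole state at an intermediate level. Some limit such as those in Theorem 2 is unavoidable. By (\ref{ratio}), finite records from a released neuron have equivalent laws for all $x$, so none determines $x$ with certainty.

The embeddings proved here are topological, and they hold for almost every measurement function rather than for a prescribed one. The rate $\gamma$ in Theorem 1(b) may be very small when the noise is weak. Our prediction errors concern spike counts and states, whereas the curve in \cite{cs} concerns individual interburst intervals. We have not located the minimum of that curve, and the best noise level for a record of given length remains to be found.

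\end{document}
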